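\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\DPic}{\mathrm{DPic}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ox}{\otimes}
\newcommand{\eps}{\varepsilon}

\title[Symplectomorphisms which do not lift]{Symplectomorphisms which do not lift to the Weyl algebra in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
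We show that the analog of the Belov-Kanel--Kontsevich conjecture is false in every characteristic $p\geq 5$. For $n\geq p^2+p+4$ there are exact polynomial symplectomorphisms of affine $2n$-space which are induced by no automorphism of the Weyl algebra $A_n$. Over any field of positive characteristic, including $2$ and $3$, we prove that $\Aut(A_n)$ has infinite index in $\Pic(A_n)$ for large $n$. Thus the derived Picard group of $A_n$ is not generated by shifts and automorphisms, and Stafford's theorem on right ideals of $A_1$ fails for higher Weyl algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$. The Weyl algebra $A_n(k)$ has generators $x_i,y_i$, $1\leq i\leq n$, whose only nonzero commutators are $[y_i,x_i]=1$. It is Azumaya over its center $Z_n(k)$, the polynomial ring in $X_i=x_i^p$ and $Y_i=y_i^p$~\cite{revoy}. Negron's description of the derived Picard group of an Azumaya algebra~\cite[Theorem 1.1]{negron} gives
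\begin{equation}\label{eq:negron}
\DPic(A_n(k))=\mathbb{Z}\times\Pic(A_n(k)),\qquad \Pic(A_n(k))\cong\Aut(Z_n(k))_{[A_n(k)]},
\end{equation}
where the last group is the stabilizer of the Brauer class. Restriction to the center embeds $\Aut(A_n(k))$ in this stabilizer~\cite[Lemma 4]{bkk}. We say that an automorphism of the center \emph{lifts} if it lies in the image. So the Brauer class is the only obstruction to lifting exactly when every tilting complex over $A_n(k)$ comes from a shift and an automorphism. We prove that this is not the case.

\begin{theorem}\label{thm:index}
Put $n(2)=22$, $n(3)=43$, and $n(p)=p^2+p+4$ for $p\geq 5$. If $n\geq n(p)$, then $\Aut(A_n(k))$ has infinite index in $\Pic(A_n(k))$. Equivalently, shifts and automorphisms generate a subgroup of infinite index in $\DPic(A_n(k))$.
\end{theorem}

The main source of interest in the lifting problem is the conjecture of Belov-Kanel and Kontsevich~\cite{bkk}, which identifies $\Aut(A_n(\mathbb{C}))$ with the group of polynomial symplectomorphisms of $\mathbb{C}^{2n}$. Their proposed route from a symplectomorphism to an automorphism is to reduce it modulo a prime, observe that it preserves the Brauer class, and then lift. The Brauer class is preserved because the reduction is \emph{exact}, meaning that it changes the $1$-form
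\[
\lambda=\textstyle\sum_iY_i\,dX_i
\]
by the differential of a polynomial. In the language of Bezrukavnikov and Kaledin~\cite{bk}, the exact symplectomorphisms are the automorphisms of the restricted Poisson structure. Our second theorem says that even these need not lift.

\begin{theorem}\label{thm:exact}
Let $p\geq 5$ and $n\geq p^2+p+4$. There is an infinite family $\{\phi_h\}$ of exact symplectomorphisms of $Z_n(\Fp)$ such that, for $h\neq h'$, the automorphism $\phi_h^{-1}\phi_{h'}$ does not lift to $A_n(k)$ for any field $k$ of characteristic $p$.
\end{theorem}

Theorem~\ref{thm:index} can also be stated in terms of ideals.

\begin{corollary}\label{cor:ideals}
For $n\geq n(p)$ there are infinitely many pairwise non-isomorphic projective right ideals $J\subset A_n(k)$ with $\End_{A_n(k)}(J)\cong A_n(k)$.
\end{corollary}

For $n=1$ the opposite is true. Stafford proved that, over any infinite field, $\Pic(A_1)=\Aut(A_1)$ and no noncyclic projective right ideal has endomorphism ring $A_1$~\cite{stafford}. Over a perfect field, every automorphism of $Z_1(k)$ with Jacobian $1$ lifts~\cite{ml,bavula}. For general $n$, tame symplectomorphisms lift in large characteristic~\cite[\S 7]{bkk}. In characteristic zero, a proof of the conjecture is proposed in~\cite{key}, and a proof of its Morita version in~\cite{dodd} (but see the discussion in~\cite[\S 1]{kf}).

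The closest negative result is due to Kanel-Belov and Fedorov~\cite{kf}, who show that Long's \emph{non-invertible} symplectic endomorphism of $\mathbb{C}^4$~\cite{long} does not lift. They also recount Tsuchimoto's question of whether the projective module attached to a symplectic map in characteristic $p$ is always free. As far as we know, no invertible bimodule over a Weyl algebra was previously known to be non-free, in any characteristic.

Our examples have dimension growing with $p$. They do not contradict the conjecture over $\mathbb{C}$, nor \cite[Conjecture 4]{bkk}, in which $p$ is large compared with $n$ and the degree. They do show that no proof of these can work in all characteristics at once.

The idea is to construct automorphisms of a central localization $A_n[F^{-1}]$ which have a pole along $F=0$, although their action on the center has none. The pole comes from the substitution $(x,y)\mapsto(xyx,x^{-1})$. Its $p$th iterate sends $x$ to $x(yx)^p$, and after a rescaling it is trivial on the center. It is not trivial on the algebra, since $(yx)^p=yx+x^py^p$. The discrepancy is unbounded along $x^py^p=0$. The work lies in imitating this birational substitution by polynomial ones, near a hypersurface which they all preserve.

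\subsection{Organization of the paper}

Section~\ref{sect:bg} collects background. Section~\ref{sect:criterion} shows that a pole as above prevents lifting. We construct the hypersurface in Section~\ref{sect:hyp} and prove Theorem~\ref{thm:exact} in Section~\ref{sect:exact}. Section~\ref{sect:small} gives a second construction, which covers characteristics $2$ and $3$, and completes the proofs of Theorem~\ref{thm:index} and Corollary~\ref{cor:ideals}.

\section{Background}\label{sect:bg}

\subsection{Notations}

Unadorned tensor products are over $\Fp$. Automorphisms and bimodules of $k$-algebras are $k$-linear. We write $A=A_1(\Fp)$, with generators $x,y$ and center $Z=\Fp[X,Y]$. The $x^iy^j$, $0\leq i,j<p$, form a $Z$-basis of $A$. For a commutative ring $R$, the subring of $p$th powers is $R^p$.

\subsection{Formulas for $p$th powers}

For a derivation $\xi$ of a commutative $\Fp$-algebra and an element $g$ of that algebra, Jacobson's formula reads
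\begin{equation}\label{eq:jac}
(\xi+g)^p=\xi^p+g^p+\xi^{p-1}(g).
\end{equation}
If $[v,u]=1$ and the $g_i$ are central, it takes the form
\begin{equation}\label{eq:shear}
\Big(v+\sum_{i=0}^{p-1}g_iu^i\Big)^p=v^p+\sum_{i=0}^{p-1}g_i^pu^{pi}-g_{p-1}
\end{equation}
(see~\cite{bavula}). For $e=vu$ we also have
\begin{equation}\label{eq:euler}
eu=u(e+1),\qquad v^pu^p=e(e+1)\cdots(e+p-1)=e^p-e.
\end{equation}

\subsection{Azumaya algebras}\label{sect:az}

We use three standard facts.
\begin{enumerate}
\item If the center of an Azumaya algebra has trivial Picard group, then any automorphism fixing the center is inner~\cite{rz}.
\item The Brauer group of a regular domain embeds in that of its fraction field~\cite{ag}.
\item For a Noetherian $\Fp$-algebra $R$ there is a natural homomorphism $\Omega_{R/\Fp}/dR\to\Br(R)$. For $R=Z_n(k)$ it sends $\pm\lambda$ to $[A_n(k)]$~\cite[\S 8.1]{bkk}.
\end{enumerate}
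By (3), an exact symplectomorphism of $Z_n(\Fp)$ stabilizes $[A_n(k)]$ for every $k$.

\section{Poles as obstructions to lifting}\label{sect:criterion}

Let $P=Z[s_1,\dots,s_N]$ be a polynomial ring and let $\Gamma=A\ox_ZP$. We single out the last variable $T=s_N$.

\begin{definition}\label{def:polar}
An automorphism $\psi$ of $P$ \emph{has a polar lift} if there are a nonzero $F\in P$ not involving $T$, and an automorphism $\Psi$ of $\Gamma[F^{-1}]$ extending $\psi$, such that $\Psi$ fixes $F$ and $T$, is the identity modulo $T$, and does not map $\Gamma$ into $\Gamma$.
\end{definition}

This property persists if we adjoin further variables fixed by $\psi$.

\begin{proposition}\label{prop:polar}
Suppose $\psi$ has a polar lift. Let $C$ be a $k$-algebra such that $B=\Gamma\ox C$ is a domain which is Azumaya over a polynomial ring. Then the automorphism $\psi\ox1$ of the center of $B$ does not extend to an automorphism of $B$.
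\end{proposition}

\begin{proof}
Suppose $\Theta$ extends it. By Section~\ref{sect:az}(1) we have $\Theta=\mathrm{Ad}(u)\circ(\Psi\ox1)$ on $B[F^{-1}]$, for some unit $u$. Write $B=B'[T]$, where $B'$ is obtained by omitting the variable $T$. As $B'[F^{-1}]$ is a domain, $u$ lies in $B'[F^{-1}]$. Reducing modulo $T$, we find that $\mathrm{Ad}(u)$ agrees with the automorphism of $B'$ induced by $\Theta$. So $\mathrm{Ad}(u)$ restricts to an automorphism of $B'$, hence of $B$. Then $\Psi\ox1$ preserves $B$, and $\Psi$ preserves $\Gamma$. This is a contradiction.
\end{proof}

Now let $n=N+1$, and embed $\Gamma$ in $A_n(\Fp)$ by $x=x_n$, $y=y_n$, $s_j=x_j$. Put
\[
P_0=P^p[X,Y]=\Fp[X,Y,X_1,\dots,X_N],\quad\text{so that}\quad Z_n(\Fp)=P_0[Y_1,\dots,Y_N].
\]

\begin{proposition}\label{prop:extend}
Let $\psi$ be an automorphism of $P$ with $\psi(P_0)=P_0$.
\begin{enumerate}
\item If $\psi(Y)\,d\psi(X)-Y\,dX$ is exact in $\Omega_{P_0/P^p}$, then $\psi|P_0$ extends to an exact symplectomorphism of $Z_n(\Fp)$.
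\item If $\psi$ has a polar lift, then no automorphism of $Z_n(k)$ extending $\psi|P_0$ lifts to $A_n(k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In $\Omega_{P_0/\Fp}$ we have $\psi(Y)\,d\psi(X)=Y\,dX+dg+\sum_{j\leq N}c_j\,dX_j$ with $g,c_j\in P_0$. The submodule generated by $d(P^p)$ is free on $dX_1,\dots,dX_N$. Since $\psi(P^p)=P^p$, it is also free on the $d\psi(X_j)$. So the equation
\[
\sum_{j\leq N}\phi(Y_j)\,d\psi(X_j)=\sum_{j\leq N}(Y_j-c_j)\,dX_j
\]
defines an invertible affine substitution in the $Y_j$ over $P_0$. It extends $\psi|P_0$ to an automorphism $\phi$ with $\phi(\lambda)=\lambda+dg$.

(2) Filter $A_n(k)$ by degree in $y_1,\dots,y_N$. The degree $0$ part is $\Gamma\ox k$, and the associated graded ring is a domain. Suppose $\Theta$ is a lift. For $r\in\{x,y,s_1,\dots,s_N\}$ the elements $\Theta^{\pm1}(r)^p=\psi^{\pm1}(r^p)$ have degree $0$, so the $\Theta^{\pm1}(r)$ have degree $0$. Thus $\Theta$ restricts to an automorphism of $\Gamma\ox k$, and of its center $P\ox k$. For $a\in P$ we have $\Theta(a)^p=\psi(a)^p$, so $\Theta(a)=\psi(a)$. This contradicts Proposition~\ref{prop:polar} with $C=k$.
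\end{proof}

\section{An invariant hypersurface}\label{sect:hyp}

In this section and the next, $p\geq5$. Take $p^2$ variables $s_{ij}$, $0\leq i,j<p$, and put
\[
R=Z[s_{ij}],\qquad \Lambda=A\ox_ZR,\qquad R_0=R^p[X,Y],\qquad G=\sum_{i,j}s_{ij}^pX^iY^j\in R_0.
\]
Differentials are taken relative to $p$th powers, so that $dg=g_X\,dX+g_Y\,dY$ for $g\in R_0$.

\subsection{Shears}

Let $c$ be an indeterminate, and let $j\geq0$ with $j\not\equiv-1\pmod p$. By a \emph{shear} we mean one of the automorphisms
\[
(x,y)\mapsto(x,\,y+cx^j),\qquad (x,y)\mapsto(x+cy^j,\,y)
\]
of $A[c]$. By~\eqref{eq:shear}, these send $(X,Y)$ to $(X,Y+c^pX^j)$ and $(X+c^pY^j,Y)$. Each changes $Y\,dX$ by an exact form.

\begin{lemma}\label{lem:shear}
A shear extends uniquely to an $\Fp[c]$-automorphism $\theta_c$ of $\Lambda[c]$ which fixes $G$. We have $\theta_0=\mathrm{id}$ and $\theta_c\theta_{c'}=\theta_{c+c'}$.
\end{lemma}

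\begin{proof}
The shear restricts to automorphisms of $Z[c^p]$ and of $Z[c]^p$. So the $\theta_c(X^iY^j)$, $0\leq i,j<p$, form a basis of the first ring over the second. Write
\[
X^iY^j=\sum_{k,l}(m_{ij}^{kl})^p\,\theta_c(X^kY^l),
\]
where the matrix $(m_{ij}^{kl})$ is invertible over $Z[c]$. An extension fixes $G$ if and only if $\theta_c(s_{kl})=\sum_{i,j} m_{ij}^{kl}s_{ij}$. The last claim follows from uniqueness, applied over $\Fp[c,c']$.
\end{proof}

\subsection{The restricted $p$th power of $G$}

Let $\xi=G_X\partial_Y-G_Y\partial_X$, a derivation of $R_0$, and put
\[
f=Y\xi^p(X)-\xi^{p-1}(Y\xi(X)).
\]
Up to sign this is the restricted power $G^{[p]}$ of~\cite{bk}.

\begin{lemma}\label{lem:hoch}
Let $\xi$ be a derivation of any field of characteristic $p$. Let $X\neq0$ and $Y=\sum_{i=0}^{p-1}g_iX^i$ be elements of this field, with $\xi(g_i)=0$. Then
\[
Y\xi^p(X)-\xi^{p-1}(Y\xi(X))=g_{p-1}\,\xi(X)^p.
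\]
\end{lemma}

\begin{proof}
It suffices to treat $Y=X^i$. For $i<p-1$ both terms on the left equal $\xi^p(X^{i+1})/(i+1)$. The case $i=p-1$ is Hochschild's identity~\cite{hochschild}. To obtain it, apply~\eqref{eq:jac} to the operator $X^{-1}\circ\xi\circ X=\xi+\xi(X)/X$ and multiply by $X^p$.
\end{proof}

\begin{proposition}\label{prop:F}
There is an element $F\in R_0$ with the following properties.
\begin{enumerate}
\item $F$ is prime in both $R_0$ and $R$, and does not divide $X$.
\item Every $\theta_c$ fixes $F$.
\item There are $a_0,\dots,a_{p-2},b\in R$ with $F\nmid b$ and $F\mid b^pY-\sum_{i=0}^{p-2}a_i^pX^i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first note three properties of $f$.

Each $\theta_c$ fixes $G$ and $dX\wedge dY$, so it commutes with $\xi$. Now $f$ is the value at $\eta=Y\,dX$ of the additive map $\eta\mapsto\eta(\xi^p)-\xi^{p-1}(\eta(\xi))$, which kills exact forms. Hence $\theta_c(f)=f$.

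The field $\Frac R_0$ has degree $p^2$ over $\Frac R^p$. The kernel of $\xi$ is an intermediate field which contains $G\notin\Frac R^p$, and does not contain $X$. So $1,X,\dots,X^{p-1}$ is a basis of $\Frac R_0$ over this kernel, and Lemma~\ref{lem:hoch} gives $\xi(f)=0$.

Specializing $G$ to $XY$ specializes $f$ to $-XY$. Hence $df\neq0$.

Since $df\neq0$, there is a prime factor $F$ of $f$ in $R_0$, of multiplicity prime to $p$, with $dF\neq0$. From $\xi(f)=0$ we get $F\mid\xi(F)$. As $\theta_c(F)$ divides $f$, it is independent of $c$. This proves (2).

If $u\in R$ divides $F$, then $u^p$ divides $F^p$ in $R_0$. So $u^p$ is a scalar multiple of some $F^j$ with $0\leq j\leq p$. Since $d(u^p)=0$, we have $j=0$ or $j=p$. Thus $F$ is prime in $R$. The elements $X$ and $\xi(X)=-G_Y$ are irreducible in $R_0=\Fp[X,Y,s_{ij}^p]$, because $G_Y$ is monic of degree one in $s_{01}^p$. Neither is fixed by the shear $x\mapsto x+cy$. So $F$ divides neither of them, and (1) follows.

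Let $E=\Frac(R_0/F)$, and let $E'\subset E$ be the subfield generated by the image of $R^p$. Then $E=E'(X,Y)$ and $X^p,Y^p\in E'$. We have $dF\not\equiv0\pmod F$ for degree reasons, so $\Omega_{E/E'}$ has dimension at most one, and $[E:E']\leq p$. The derivation $\xi$ descends to an $E'$-derivation of $E$ with $\xi(X)\neq0$. So $E=E'(X)$, and $Y=\sum_{i<p}g_iX^i$ with $g_i\in E'$. Since $f=0$ in $E$, Lemma~\ref{lem:hoch} gives $g_{p-1}=0$. Writing $g_i=a_i^p/b^p$, we obtain (3).
\end{proof}

\section{Exact symplectomorphisms which do not lift}\label{sect:exact}

\subsection{Invariant approximations}

We keep $F,a_i,b$ from Proposition~\ref{prop:F}, and take
\[
P=R[z_0,\dots,z_{p-1},z',z'',T],\qquad \Gamma=A\ox_ZP.
\]
So $N=p^2+p+3$ in the notation of Section~\ref{sect:criterion}. Let $K=\Frac P$, and let $\ord$ be the $F$-adic valuation on $K$, with valuation ring $\cO$. Put $D=A\ox_ZK$ and $A_\cO=A\ox_Z\cO$. For $r\in D$, let $\ord r$ be the largest $m$ with $r\in F^mA_\cO$. Then $\ord(rr')\geq\ord r+\ord r'$.

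Let $L\geq p$ be an integer, to be chosen later, and put $\eps=F^L$. Define
\[
\alpha_i=a_i+Fz_i\ \ (i\leq p-2),\quad\beta=b+Fz_{p-1},\quad\tilde X=X+\eps^2z',\quad\tilde Y=Y+\eps^2z''.
\]
These approximate $a_i,b,X,Y$ along $F=0$, and all of our automorphisms will fix them. Auxiliary variables are used in a similar way in the study of stable isomorphisms and stable tameness~\cite{asanuma,bew}. Set
\[
I=\Fp[F^{\pm1},\alpha_0,\dots,\alpha_{p-2},\beta,\tilde X,\tilde Y],\qquad Q=\Frac I.
\]
Then $\Gamma[F^{-1}]=\Lambda\ox_{\Fp[F]}I[T]$. Because $\theta_c$ fixes $F$, we may specialize $c$ to any element of $Q[T]$. This gives a $Q[T]$-linear automorphism of $\Lambda\ox_{\Fp[F]}Q[T]$, and hence an automorphism of $D$. Let $H$ be the group generated by all these automorphisms, and $H_0$ the subgroup generated by those with $c\in Q$.

Every element of $H$ fixes $G$ and $Q[T]$. It also preserves the field $K_0=K^p(X,Y)=\Frac P_0$, and changes $Y\,dX$ by an exact form in $\Omega_{K_0/K^p}$.

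\begin{lemma}\label{lem:regular}
Suppose $w\in H$ satisfies $\ord(w(X)-X)>2L$ and $\ord(w(Y)-Y)>2L$. Then $w(\cO)=\cO$, and $w$ acts trivially on $\cO/F\cO$.
\end{lemma}

\begin{proof}
The ring $\cO\cap K_0$ is the localization of $P_0$ at the prime $F$. Since $1/u=u^{p-1}/u^p$, it is free over $\cO^p$ on the $X^kY^l$, $0\leq k,l<p$. Each $w(X^iY^j)-X^iY^j$ lies in $F^{2p}(\cO\cap K_0)$. So
\[
w(X^iY^j)=\sum_{k,l}(m_{ij}^{kl})^pX^kY^l
\]
for a matrix $(m_{ij}^{kl})$ over $\cO$ which is the identity modulo $F^2$. The equation $w(G)=G$ gives $s_{kl}=\sum_{i,j}m_{ij}^{kl}w(s_{ij})$. Hence $w(r)-r\in F^2\cO$ for $r=s_{ij}$, and so for all $r\in R$.

Now $w$ fixes $F$, $\alpha_i$, $\beta$, $\tilde X$ and $\tilde Y$. Solving for $z_i,z',z''$, we see that it moves these variables by elements of $F\cO$. Thus $w(a)-a\in F\cO$ for all $a\in P$. As $w(F)=F$, both claims follow.
\end{proof}

\subsection{Approximating birational substitutions}

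Put
\[
\hat y=y-\sum_{i=0}^{p-2}\frac{\alpha_i}{\beta}x^i,\qquad\hat Y=\hat y^p=Y-\sum_{i=0}^{p-2}\frac{\alpha_i^p}{\beta^p}X^i,\qquad e=\hat yx,\qquad\Delta=X\hat Y.
\]
By Proposition~\ref{prop:F}, $X$ is a unit in $\cO$ and $1\leq\ord\Delta<\infty$. The ring $D$, the function $\ord$, and these four elements are independent of $L$, while $Q$ and $H_0$ depend on $L$. For a family $r_L\in D$, we write $r_L=O(\eps^j)$ if $\ord r_L-jL$ is bounded below as $L\to\infty$.

A \emph{monomial} is an element $\gamma X^i\hat Y^j$ with $\gamma\in\Fp^\times$ and $i,j\in\mathbb{Z}$. Replacing $X,Y$ by $\tilde X,\tilde Y$ in the formula for a monomial $c$, we get an element $\tilde c\in Q$ with $\tilde c/c=1+O(\eps^2)$.

A \emph{frame} is a pair $(w(x),w(y))$ with $w\in H_0$. Suppose $(u,v)$ is a frame. Then so are $(u,v+cu^j)$ and $(u+cv^j,v)$, for $c\in Q$ and $j\not\equiv-1\pmod p$, and hence so is any $\mathrm{SL}_2(Q)$-transform of $(u,v)$. In particular $(x,\hat y)$ is a frame. It follows that every frame has the form $(w(x),w(\hat y))$ with $w\in H_0$.

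\begin{definition}
Let $u,v\in D$ be independent of $L$, and suppose that $U=u^p$ and $V=v^p$ are monomials. We call $(u,v)$ \emph{attainable} if there are frames $(u_L,v_L)$ with
\[
u_L=u+O(\eps),\quad v_L=v+O(\eps),\quad u_L^p=U+O(\eps^p),\quad v_L^p=V+O(\eps^p).
\]
\end{definition}

An attainable pair satisfies $[v,u]=1$. The higher accuracy of the $p$th powers is what will allow us to apply Lemma~\ref{lem:regular}.

\begin{lemma}\label{lem:moves}
If $(u,v)$ is attainable, then so are the following pairs:
\begin{enumerate}
\item $(-v,u)$, and $(cu,c^{-1}v)$ for any monomial $c$;
\item $\big(u^a,\ u^{-a}(a'uv+\frac{a'-1}{2})\big)$, for positive integers $a,a'$ with $aa'\equiv1$ and $a\not\equiv-1\pmod p$;
\item $(uvu,u^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) use the frames $(-v_L,u_L)$ and $(\tilde cu_L,\tilde c^{-1}v_L)$.

For (2), write $aa'=1+mp$, $U_L=u_L^p$ and $V_L=v_L^p$. Put
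\[
u'_L=u_L^a+\eps v_L,\qquad v'_L=\eps^{-1}\big(\tilde U^{-m}(u'_L)^{a'}-u_L\big).
\]
Neither $a$ nor $a'$ is $-1$ modulo $p$. So
\[
(u_L,v_L)\ \to\ (u_L,\eps^{-1}u'_L)\ \to\ (-\eps v'_L,\eps^{-1}u'_L)\ \to\ (u'_L,v'_L)
\]
consists of two shears and an element of $\mathrm{SL}_2(Q)$, and $(u'_L,v'_L)$ is a frame. Using $[v_L,u_L^r]=ru_L^{r-1}$, we find
\begin{align*}
(u'_L)^{a'}&=u_L^{aa'}+\eps\sum_{i=0}^{a'-1}u_L^{ai}v_Lu_L^{a(a'-1-i)}+O(\eps^2)\\
&=U_L^m\Big(u_L+\eps\,u_L^{-a}\big(a'u_Lv_L+\tfrac{a'-1}{2}\big)\Big)+O(\eps^2).
\end{align*}
Since $U_L/\tilde U=1+O(\eps^2)$, the frame $(u'_L,v'_L)$ differs by $O(\eps)$ from the pair in (2).

Next, apply~\eqref{eq:shear} to the two shears. Using $(U_L/\tilde U)^p=1+O(\eps^{2p})$, we get
\begin{align*}
(u'_L)^p&=U_L^a+\eps^pV_L=U^a+O(\eps^p),\\
(v'_L)^p&=\eps^{-p}\big(\tilde U^{-mp}(U_L^a+\eps^pV_L)^{a'}-U_L\big)=a'U^{1-a}V+O(\eps^p).
\end{align*}
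Letting $L\to\infty$ shows that the monomials $U^a$ and $a'U^{1-a}V$ are the $p$th powers of the pair in (2). So this pair is attainable.

Operation (2) raises $u$ to the power $a$ and multiplies $uv+\frac12$ by $a^{-1}\in\Fp$. Apply it with $a=2$, which is allowed since $p\geq5$, and then with $a=(p-1)/2$. Then apply (1) with $c=U^{-1}$. The result is a pair $(u^{-1},v'')$ with $u^{-1}v''+\frac12=-(uv+\frac12)$, so $v''=-uvu$. One more application of (1) gives (3).
\end{proof}

\subsection{An unbounded automorphism}

\begin{proposition}\label{prop:w}
For large $L$ there is an element $w\in H_0$ with $w(\cO)=\cO$ and $\ord w^r(x)\leq-r$ for all $r\geq1$.
\end{proposition}

\begin{proof}
Operation (3) of Lemma~\ref{lem:moves} preserves the product $vu$, and multiplies $u$ on the right by this product. Apply it $p$ times to the attainable pair $(x,\hat y)$, and then rescale by $\Delta^{-1}$. We get an attainable pair $(u,v)$ with $u=\Delta^{-1}xe^p$ and $vu=e$. By~\eqref{eq:euler},
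\[
u^p=\Delta^{-p}X\prod_{j=0}^{p-1}(e+j)^p=X,\qquad v^p=(e^p-e)/X=\hat Y.
\]
So there are elements $w=w_L\in H_0$ with
\begin{gather*}
w(x)=\Delta^{-1}xe^p+O(\eps),\qquad w(e)=e+O(\eps),\\
w(X)=X+O(\eps^p),\qquad w(Y)=Y+O(\eps^p).
\end{gather*}
For large $L$, Lemma~\ref{lem:regular} shows that $w(\cO)=\cO$ and that $w$ is trivial on $\kappa=\cO/F\cO$.

The element $x$ is a unit in $A_\cO$, so the $x^ie^j$, $0\leq i,j<p$, form an $\cO$-basis of $A_\cO$. The semilinear map $W=\Delta^{p-1}w$ satisfies
\[
W(x^ie^j)=\Delta^{p-1-i}(xe^p)^ie^j+O(\eps).
\]
Thus, for large $L$, it preserves $A_\cO$ and induces a $\kappa$-linear endomorphism of $A_\cO/FA_\cO$. Modulo $F$ we have $e^p=e$, and so
\[
W(x^{p-1}e^j)\equiv x^{p-1}\pi e^j,\qquad\text{where }\pi=e(e+1)\cdots(e+p-2).
\]
The element $\pi$ is nonzero in the reduced ring $\kappa[e]/(e^p-e)$. Hence $\ord W^r(x^{p-1})=0$ for all $r$. Since $w$ preserves $\ord$ on $K$, we conclude that
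\[
(p-1)\ord w^r(x)\leq\ord w^r(x^{p-1})=-(p-1)\,r\ord\Delta\leq-(p-1)r.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm:exact}}

\begin{proof}
Fix $L$ and $w$ as in Proposition~\ref{prop:w}, and put $\omega=w^{L+1}$. For $c\in Q[T]$, let $\tau_c\in H$ be given by the shear $y\mapsto y+c$, and let $\rho_c=\omega\tau_c\omega^{-1}$. For $r\in\Lambda$ we have a finite expansion
\[
\rho_c(r)=r+r_1c+r_2c^2+\cdots,\qquad r_i\in\Lambda\ox_{\Fp[F]}Q,
\]
with coefficients independent of $c$. We clear denominators as in Quillen's patching argument~\cite{quillen}. Choose a nonzero $q\in I$ such that $qr_i\in\Lambda\ox_{\Fp[F]}I$ for all $i$ and each of the generators $r=x,y,s_{kl}$. After multiplying by a power of $F$, we may assume $\ord q=L$. Then
\[
h\mapsto\Psi_h=\rho_{qh},\qquad h\in T\,\Fp[T],
\]
is a homomorphism from the additive group $T\,\Fp[T]$ to $\Aut(\Gamma[F^{-1}])$. Each $\Psi_h$ fixes $F$ and $T$, and is the identity modulo $T$.

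\emph{The action on the center is regular.} The automorphism $\tau_{qh}$ fixes $X$ and moves $Y$ by $(qh)^p$, which has order at least $pL$. So it preserves $\cO$, by Lemma~\ref{lem:regular}. The same holds for $\omega$. Hence $\Psi_h$ restricts to an automorphism $\psi_h$ of $P=P[F^{-1}]\cap\cO$.

\emph{It is exact.} Since $\Psi_h\in H$, the automorphism $\psi_h$ preserves $P\cap K_0=P_0$. The form $\psi_h(Y)\,d\psi_h(X)-Y\,dX$ in $\Omega_{P_0/P^p}$ is exact over $K_0=K^p\ox_{P^p}P_0$. In the monomial bases, the $P^p$-linear map $d:P_0\to\Omega_{P_0/P^p}$ has a matrix with entries in $\Fp$. So its cokernel is free, and the form is exact over $P_0$.

\emph{For $h\neq0$ the action on $\Gamma$ has a pole.} For $r$ in the $Q$-algebra generated by $x$ and $y$, the coefficient of $c$ in $\tau_c(r)$ is $-[x,r]$. This algebra is stable under $H_0$. So for $r=x,y$ we have $r_1=-[\omega(x),r]$.

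Suppose $\Psi_h(\Gamma)\subset\Gamma$. Let $T^m$ be the lowest power of $T$ occurring in $h$. Taking the coefficient of $T^m$ in $\Psi_h(x)$ and $\Psi_h(y)$, we see that $[q\omega(x),x]$ and $[q\omega(x),y]$ lie in $A_\cO$. Up to sign, these commutators are the two partial derivatives of $q\omega(x)$ in the basis $x^iy^j$, $0\leq i,j<p$. Hence $q\omega(x)=a+r$ with $a\in K$ and $r\in A_\cO$. Then $a^p=q^p\omega(X)-r^p$ lies in $A_\cO$, so $a\in\cO$ and $q\omega(x)\in A_\cO$. But Proposition~\ref{prop:w} gives
\[
\ord(q\omega(x))\leq L-(L+1)<0.
\]
This contradiction shows that $\psi_h$ has a polar lift.

Now let $n\geq N+1=p^2+p+4$. After adjoining variables we may assume $n=N+1$. By Proposition~\ref{prop:extend}(1), each $\psi_h|P_0$ extends to an exact symplectomorphism $\phi_h$ of $Z_n(\Fp)$. For $h\neq h'$ the automorphism $\phi_h^{-1}\phi_{h'}$ extends $\psi_{h'-h}|P_0$. By Proposition~\ref{prop:extend}(2) it does not lift.
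\end{proof}

\section{The Picard group in every positive characteristic}\label{sect:small}

In this section $p$ is any prime. We no longer ask for symplectomorphisms, so we may use substitutions $y\mapsto y+cx^{p-1}$ with $c$ central, as in the example of~\cite[\S 5.2]{bkk}. The symbols $R$, $\Lambda$, $F$ and $P$ are redefined below.

\subsection{Central variables in a Weyl algebra}

\begin{lemma}\label{lem:central}
There is a subalgebra $C\subset A_{N+1}(k)$ such that $A_{N+1}(k)$ is a polynomial ring over $C$ in $N$ central variables.
\end{lemma}

\begin{proof}
Number the generators from $0$ to $N$. Take variables $t_1,\dots,t_N$, and set $t_0=t_{N+1}=0$. The formulas
\[
\delta(x_j)=x_j,\qquad\delta(y_j)=y_j-t_jx_j^{p-1}+t_{j+1}
\]
define an action $\delta:A_{N+1}(k)\to A_{N+1}(k)[t_1,\dots,t_N]$ of $\mathbb{G}_a^N$. By~\eqref{eq:shear},
\[
\delta(Y_j)=Y_j+w_j,\qquad w_j=t_j-t_j^pX_j^{p-1}+t_{j+1}^p.
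\]
Let $W$ be the set of $w\in\Fp[X_0,\dots,X_N,t_1,\dots,t_N]$ such that $\delta(\sigma)=\sigma+w$ for some central $\sigma$. This is a module over $\Fp[X_0,\dots,X_N]$ which is closed under $p$th powers and contains the $w_j$. Induction on $j$, using $w_j^{p^j}$, shows that $t_j^{p^j}\in W$. So all $t_j^{p^N}$ lie in $W$. Descending induction on $r$, using $w_j^{p^r}$, then shows that all $t_j^{p^r}$ lie in $W$ for every $r\geq0$.

Thus there are central elements $\sigma_j$ with $\delta(\sigma_j)=\sigma_j+t_j$. Let $C$ be the algebra of invariants. The homomorphism $\pi(b)=\delta(b)|_{t=-\sigma}$ takes values in $C$, and if $\delta(b)=\sum_\mu b_\mu t^\mu$ then $b=\sum_\mu\pi(b_\mu)\sigma^\mu$. Applying $\delta$ to a relation shows that the monomials $\sigma^\mu$ are independent over $C$.
\end{proof}

\subsection{A determinantal hypersurface}

Take $4p^2$ variables $s_{ab}^{ij}$, with $a,b\in\{1,2\}$ and $0\leq i,j<p$. Let $R=Z[s_{ab}^{ij}]$ and $\Lambda=A\ox_ZR$. Let $m$ be the $2\times2$ matrix over $\Lambda$ with entries $m_{ab}=\sum s_{ab}^{ij}x^iy^j$, and let $F\in R$ be its reduced norm.

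Suppose $Q$ is a commutative $\Fp$-algebra, $\theta$ is a $Q$-automorphism of $A\ox Q$, and $M\in\mathrm{GL}_2(A\ox Q)$. Then $\theta$ extends to an automorphism of $\Lambda\ox Q$ with $\theta(m)=MmM^{-1}$. Namely, we take the $\theta(s_{ab}^{ij})$ to be the coordinates of $MmM^{-1}$ in the basis $\theta(x^iy^j)$. This extension fixes $F$.

\begin{lemma}\label{lem:split}
The element $F$ is prime. For each $\ell$ there are $a_0,\dots,a_{p-1},b\in R$ with $F\nmid b$ and
\[
\Big(y+\sum_{i=0}^{p-1}\frac{a_i}{b}x^i\Big)^p\in F^\ell R_{(F)}.
\]
\end{lemma}

\begin{proof}
The free extension $Z'=Z[X^{1/p},Y^{1/p}]$ turns $A$ into a matrix algebra~\cite[\S 5.1]{bkk}. Then $R\ox_ZZ'$ is a polynomial ring over $Z'$ in the entries of a $2p\times2p$ matrix with determinant $F$. So $(R/F)\ox_ZZ'$ is a domain. Hence $F$ is prime, $X$ is not a $p$th power in $\kappa=\Frac(R/F)$, and $m$ has rank $2p-1$ over a splitting field of $A_\kappa=A\ox_Z\kappa$.

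The cokernel of right multiplication by $m$ on $A_\kappa^2$ is therefore a left $A_\kappa$-module of dimension $p$. It is one-dimensional over the field $\kappa[x]$. So a nonzero vector is killed by $y+\sum_{i<p}g_ix^i$ for some $g_i\in\kappa$, and the scalar $(y+\sum g_ix^i)^p$ is zero.

Lift the $g_i$ to $R_{(F)}$. Then $\eta=(y+\sum g_ix^i)^p$ lies in $FR_{(F)}$. By~\eqref{eq:shear}, adding $\eta$ to $g_{p-1}$ replaces $\eta$ by $\eta^pX^{p-1}$. Repeating this step proves the claim.
\end{proof}

\begin{lemma}\label{lem:tau}
There is an $\Fp[t]$-automorphism $\tau$ of $\Lambda[t]$ which fixes $F$ and $y$, is the identity modulo $t$, and is the identity on $R[t]/(Y^2)$. It satisfies
\[
\tau(x)=x+\sum_{i=0}^{p-1}\eta_i(t,Y)\,y^i,\qquad\eta_i\in\Fp[t,Y],\qquad\eta_{p-2}\equiv-t\pmod Y.
\]
\end{lemma}

\begin{proof}
Let $S=Z[t]/(Y^2)$ and $\bar A=A\ox_ZS$. The element $u=1+ty^{p-1}$ is a unit in $\bar A$. Define $\tau$ on $A[t]$ by
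\[
\tau(y)=y,\qquad\tau(x)=x-ty^{p-2}\sum_{j=0}^{2p-1}(-ty^{p-1})^j.
\]
This has the stated form, and it induces conjugation by $u$ on $\bar A$.

By~\eqref{eq:shear}, we may let $y$ act on $S[x]/(x^p-X)$ as $\partial_x-Yx^{p-1}$. The resulting map $\bar A\to\mathrm{Mat}_p(S)$ is a map of Azumaya algebras of equal rank, hence an isomorphism. The matrix $\mathrm{diag}(u,u)\in\mathrm{Mat}_{2p}(S)$ has determinant $(1+t^pY^{p-1})^2=1$. It is unitriangular modulo the nilpotent element $Y$, so its leading principal minors are units. By Gaussian elimination it is a product of elementary matrices.

An elementary matrix whose off-diagonal entry lies in a diagonal $p\times p$ block is a commutator of two whose entries lie in the other blocks. So $\mathrm{diag}(u,u)$ is a product of elementary $2\times2$ matrices over $\bar A$, and it lifts to some $M(t)\in\mathrm{GL}_2(A[t])$. Replacing $M(t)$ by $M(t)M(0)^{-1}$, we may assume $M(0)=1$.

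Extend $\tau$ to $\Lambda[t]$ by $\tau(m)=MmM^{-1}$. Modulo $Y^2$, both the $x^iy^j$ and the entries of $m$ are conjugated by $u$. So $X$ and the $s_{ab}^{ij}$ are fixed modulo $Y^2$.
\end{proof}

\begin{proposition}\label{prop:det}
Let $P=R[z_0,\dots,z_p,T]$ and $\Gamma=A\ox_ZP$. There are automorphisms $\Psi_h$ of $\Gamma[F^{-1}]$, for $h\in T\,\Fp[T]$, which fix $F$ and restrict to automorphisms $\psi_h$ of $P$, such that $\psi_h^{-1}\psi_{h'}$ has a polar lift whenever $h\neq h'$.
\end{proposition}

\begin{proof}
Let $Q=\Fp[\alpha_0,\dots,\alpha_{p-1},\beta^{\pm1}]$, where for now $\alpha_i,\beta$ are indeterminates. Put $\hat y=y+\sum(\alpha_i/\beta)x^i$ and $\hat Y=\hat y^p$. Let $\gamma$ be the automorphism $(x,y,m)\mapsto(x,\hat y,m)$ of $\Lambda\ox Q$, and let $\rho=\gamma\tau\gamma^{-1}$. Then $\rho$ fixes $F$ and $\hat y$, is the identity modulo $t$, and is the identity on the center modulo $\hat Y^2$.

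Choose $\ell$ greater than the $t$-degrees of $\rho^{\pm1}(r)$ for $r=x,X,Y,s_{ab}^{ij}$. Choose $\nu$ so that $\rho^{\pm1}$ preserve $\Lambda[\alpha_i,\beta,t]$ after the substitution $t\mapsto\beta^\nu t$. Now take $a_i,b$ from Lemma~\ref{lem:split}, and identify
\[
\alpha_i=a_i+F^\ell z_i\ \ (i<p),\qquad\beta=b+F^\ell z_p.
\]
Then $\Gamma[F^{-1}]=\Lambda[F^{-1}][\alpha_i,\beta,T]$. With $\cO=P_{(F)}$, we have $\beta\in\cO^\times$ and $\hat Y\in F^\ell\cO$. Let $\Psi_h$ be the specialization of $\rho$ at $t=t_h=\beta^\nu h/F$. It is an automorphism of $\Gamma[F^{-1}]$ which fixes $F,\alpha_i,\beta,T$ and is the identity modulo $T$.

The maps $\Psi_h^{\pm1}$ move the generators of $R$, and hence all of $R$, by elements of $\hat Y^2F^{-(\ell-1)}\cO\subset F^{\ell+1}\cO$. So they move the $z_i$ by elements of $F\cO$. It follows that they map $P$ into $P[F^{-1}]\cap\cO=P$.

Finally, the $x^i\hat y^j$ form an $\cO$-basis of $A\ox_Z\cO$, and
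\[
\Psi_h^{-1}\Psi_{h'}(x)=x+\sum_{i=0}^{p-1}\big(\eta_i(t_{h'},\hat Y)-\eta_i(t_h,\hat Y)\big)\hat y^i.
\]
The coefficient of $\hat y^{p-2}$ is congruent to $\beta^\nu(h-h')/F$ modulo $\cO$. So for $h\neq h'$ this element is not in $\Gamma$.
\end{proof}

\subsection{The proofs of Theorem~\ref{thm:index} and Corollary~\ref{cor:ideals}}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
By~\eqref{eq:negron}, we must find infinitely many elements of the stabilizer of $[A_n(k)]$ which lie in distinct cosets of $\Aut(A_n(k))$. For $p\geq5$ they are provided by Theorem~\ref{thm:exact} and Section~\ref{sect:az}(3).

For $p=2,3$ we have $n\geq4p^2+p+4$. The ring $P$ of Proposition~\ref{prop:det} has $4p^2+p+2$ variables over $Z$. Adjoin variables until there are $n-2$ of them. Lemma~\ref{lem:central} then gives
\[
A_n(k)=A\ox A_{n-1}(k)\cong\Gamma\ox C.
\]
The automorphism $\psi_h\ox1$ of $Z_n(k)$ extends to the automorphism $\Psi_h\ox1$ of $A_n(k)[F^{-1}]$. So it stabilizes the Brauer class, by Section~\ref{sect:az}(2). By Proposition~\ref{prop:polar}, distinct $h$ give distinct cosets.
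\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ideals}]
An invertible $A_n(k)$-bimodule is a finitely generated projective right module with endomorphism ring $A_n(k)$. This ring is a domain, so the module has rank one and is isomorphic to a right ideal. If two invertible bimodules are isomorphic as right modules, then their left actions differ by an automorphism of $A_n(k)$. So the claim follows from Theorem~\ref{thm:index}.
\end{proof}

We have not tried to optimize $n(p)$, and the following remain open.

\begin{question}
Is there an $n$ such that $\Pic(A_n(k))\neq\Aut(A_n(k))$ in every positive characteristic? Does Theorem~\ref{thm:exact} have an analog in characteristics $2$ and $3$?
\end{question}

\end{document}
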